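\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\title{A Short Proof of the Classification of Singular Nonsymmetric Macdonald Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A polynomial in $N$ variables is singular for the parameters $(q,t)$ if each
Cherednik operator acts on it in the same way as the corresponding Jucys-Murphy
element. For $q^{m}t^{n}=1$ with $2\leq n\leq N$, Colmenarejo and Dunkl
constructed Hecke algebra modules of singular polynomials, of isotype
$(nd-1,n-1,\ldots,n-1,r)$, by specializing nonsymmetric Macdonald polynomials.
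Dunkl then proved that these account for all singular polynomials. We give an
elementary proof of his theorem which does not use Macdonald polynomials. A
module of singular polynomials has an obvious common zero. By moving this zero
and applying divided differences we obtain a family of further zeros, and the
leading monomial then forces the second row of the isotype to have fewer than
$n$ boxes.
\end{abstract}

\section{Introduction}

The permutation action of the symmetric group $\mathcal{S}_{N}$ on
$\mathcal{P}=\mathbb{K}[x_{1},\ldots,x_{N}]$ has a deformation depending on two
parameters. Throughout, $\mathbb{K}$ is a field of characteristic zero, and
$q,t\in\mathbb{K}$ are nonzero and are not roots of unity. Let $xs_{i}$ denote
$x$ with the entries $x_{i}$ and $x_{i+1}$ interchanged. For $p\in\mathcal{P}$
and $1\leq i<N$ put
\begin{gather}
\partial_{i}p(x):=\frac{p(x)-p(xs_{i})}{x_{i}-x_{i+1}},\qquad
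T_{i}p:=tp+(x_{i+1}-tx_{i})\,\partial_{i}p,\label{defT}\\
wp(x):=p(qx_{N},x_{1},\ldots,x_{N-1}).\nonumber
\end{gather}
The $T_{i}$ obey the braid relations and $(T_{i}-t)(T_{i}+1)=0$, so they define
an action of the Hecke algebra $\mathcal{H}_{N}(t)$. The Cherednik operators
and the Jucys-Murphy elements are, for $1\leq i\leq N$,
\begin{align*}
\xi_{i} & :=t^{i-1}T_{i}\cdots T_{N-1}\,w\,T_{1}^{-1}\cdots T_{i-1}^{-1},\\
\omega_{i} & :=t^{i-N}T_{i}\cdots T_{N-1}T_{N-1}\cdots T_{i}.
\end{align*}
A polynomial $p$ is \textit{singular} if $\xi_{i}p=\omega_{i}p$ for all $i$.
Colmenarejo and Dunkl \cite{CD} showed that certain nonsymmetric Macdonald
polynomials become singular when $q^{m}t^{n}=1$. These span irreducible
$\mathcal{H}_{N}(t)$-modules of isotype $(nd-1,n-1,\ldots,n-1,r)$. Dunkl
\cite{D21} proved that every singular polynomial is a linear combination of
these polynomials and a constant, as he had done earlier in the Jack case
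\cite{D05}. Our purpose is to give a simpler proof of this theorem (Theorem
\ref{main} below).

A comparison of eigenvalues shows that each row of the isotype, except possibly
the last, has length $\equiv-1\pmod n$. The difficulty is to show that the
second row is shorter than $n$. In \cite{D21} this is done by reducing to two
rows and identifying the hypothetical singular polynomial with a specialized
Macdonald polynomial. That requires a critical-pair analysis to exclude poles.
The polynomial is then transformed by a chain of intertwiners, and evaluated by
a hook-product formula in which a zero cancels against a pole. We replace all
of this by one vanishing statement (Theorem \ref{wheels}), which is proved
directly from (\ref{defT}) at the given value of $(q,t)$. The only results we
quote in the proof are the standard facts in Section \ref{standard}.

The necessary conditions in Section \ref{necessary} are due to Dunkl, and we
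supply short proofs. The ideas of extracting coefficients and of evaluating at
$(1,t,t^{2},\ldots)$ also come from \cite{D21}. The vanishing in Theorem
\ref{wheels} is a wheel condition, a notion introduced by Feigin, Jimbo, Miwa
and Mukhin \cite{FJMM}. Kasatani \cite{K} used multiple wheels to define a chain
of submodules of the polynomial representation of the double affine Hecke
algebra. His conjecture that the chain is a composition series was established
by Enomoto \cite{E} and by Etingof and Stoica \cite{ES} by way of rational
Cherednik algebras. Theorem \ref{wheels} may be viewed as a fragment of that
description; what we contribute is its direct proof and its application to the
classification. Moving zeros by exchange relations and then arguing by density
is a familiar technique (see \cite{K}), as is the use of divided differences
where coordinates coincide (see \cite{C07}).

Section \ref{prelim} contains the background and a lemma on leading
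coefficients. In Section \ref{necessary} we derive the necessary conditions,
recall the existence theorem and state the classification. Section
\ref{restrict} introduces stable ideals and their restriction to fewer
variables. The vanishing theorem and the classification are proved in Section
\ref{conclud}.

\section{\label{prelim}Preliminary Results}

\subsection{\label{standard}Standard facts}

The operator $T_{i}$ commutes with $\xi_{j}$ and with $\omega_{j}$ when $j\neq
i,i+1$ (see \cite{C95,BF,M}).

The algebra $\mathcal{H}_{N}(t)$ is split semisimple, and its irreducible
modules $V_{\tau}$ are indexed by the partitions $\tau$ of $N$; we call $\tau$
the \textit{isotype}. A reverse standard Young tableau (RSYT) of shape $\tau$
is a filling of the diagram of $\tau$ by $1,\ldots,N$ which decreases along
rows and columns. If $i$ lies in row $a$ and column $b$ of $Y$, its content is
$c(i,Y):=b-a$. The module $V_{\tau}$ has a basis $\{v_{Y}\}$, indexed by the
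RSYT of shape $\tau$, such that
\[
\omega_{i}v_{Y}=t^{c(i,Y)}v_{Y},\qquad1\leq i\leq N
\]
(see \cite[Ch.~3]{M}, or \cite[\S 2.2]{CD} for these conventions).

Finally, on polynomials in $d$ variables the antisymmetrizing operator
\begin{equation}
f\longmapsto\sum_{\sigma\in\mathcal{S}_{d}}\sigma\Bigl(f\Big/\prod_{k<l}
(x_{k}-x_{l})\Bigr)\label{longest}
\end{equation}
is a product of divided differences $\partial_{i}$, taken along a reduced word
for the longest permutation \cite[Ch.~II]{Mac}.

\subsection{Leading coefficients}

For $\alpha\in\mathbb{N}_{0}^{N}$ let $\alpha^{+}$ be its nonincreasing
rearrangement. Let $\mathcal{M}\neq0$ be a space of homogeneous polynomials of
one degree which is preserved by $w$ and by the $T_{i}$. The \textit{leading
partition} $\lambda$ of $\mathcal{M}$ is the lexicographically largest
$\alpha^{+}$ such that $x^{\alpha}$ occurs in some element of $\mathcal{M}$.
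Let $\ell_{\alpha}$ be the linear functional on $\mathcal{M}$ which extracts the
coefficient of $x^{\alpha}$.

\begin{lemma}
\label{lead}If $\alpha^{+}=\lambda$ then $\ell_{\alpha}\neq0$. Moreover
$\ell_{\lambda}\xi_{i}=q^{\lambda_{i}}t^{N-i}\ell_{\lambda}$ for $1\leq i\leq N$.
\end{lemma}

\begin{proof}
If $\gamma_{i}=\gamma_{i+1}$ then $T_{i}x^{\gamma}=tx^{\gamma}$. If $\gamma
_{i}>\gamma_{i+1}$ then (\ref{defT}) gives
\[
T_{i}x^{\gamma}\equiv x^{s_{i}\gamma},\qquad T_{i}x^{s_{i}\gamma}\equiv
tx^{\gamma}+(t-1)x^{s_{i}\gamma}
\]
modulo monomials $x^{\beta}$ with $\beta^{+}$ lexicographically smaller than
$\gamma^{+}$. Hence, for $\alpha^{+}=\lambda$,
\[
\ell_{\alpha}T_{i}=t\,\ell_{s_{i}\alpha}\ \text{ if }\alpha_{i}\geq\alpha
_{i+1},\qquad\ell_{\alpha}T_{i}^{-1}=t^{-1}\ell_{s_{i}\alpha}\ \text{ if }
\alpha_{i}\leq\alpha_{i+1}.
\]
One of these functionals $\ell_{\alpha}$ is nonzero and the $T_{i}$ are
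invertible on $\mathcal{M}$, so all of them are nonzero. Also $\ell_{\alpha
}w=q^{\alpha_{N}}\ell_{(\alpha_{N},\alpha_{1},\ldots,\alpha_{N-1})}$. Now
compute $\ell_{\lambda}\xi_{i}$ from left to right. The part $\lambda_{i}$
travels to position $N$, giving $t^{N-i}$. It is shifted to position $1$,
giving $q^{\lambda_{i}}$. It then returns to position $i$, giving $t^{1-i}$,
which cancels the prefactor of $\xi_{i}$.
\end{proof}

\subsection{Singular parameters}

Since $t$ is not a root of unity, the group $\{(a,b)\in\mathbb{Z}^{2}
:q^{a}t^{b}=1\}$ embeds in $\mathbb{Z}$ by its first coordinate. It is therefore
cyclic.

\begin{definition}
Let $m,n\geq1$. The pair $(q,t)$ has \textit{type} $(m,n)$ if $q^{a}t^{b}=1$
holds exactly when $(a,b)\in\mathbb{Z}(m,n)$.
\end{definition}

The singular parameters of \cite{CD,D21} are the complex pairs of type $(m,n)$
with $2\leq n\leq N$. There they are written $(\zeta u^{-n/g},u^{m/g})$, where
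$g=\gcd(m,n)$, $u\neq0$ is not a root of unity, and $\zeta^{m/g}$ is a primitive
$g^{\text{th}}$ root of unity. The choice of $\mathbb{K}$ is immaterial, because
the field $\mathbb{Q}(q,t)$ embeds in $\mathbb{C}$.

\section{\label{necessary}Necessary Conditions for Singular Polynomials}

\begin{proposition}
\label{module}The singular polynomials form a graded $\mathcal{H}_{N}
(t)$-module, and each of its submodules is preserved by $w$.
\end{proposition}

\begin{proof}
The operators $\delta_{j}:=\xi_{j}-\omega_{j}$ preserve degree and satisfy
$\delta_{i}=t^{-1}T_{i}\delta_{i+1}T_{i}$. Let $p$ be singular. This identity
gives $\delta_{i+1}T_{i}p=0$ and $\delta_{i}T_{i}^{-1}p=0$. Since $T_{i}
=tT_{i}^{-1}+t-1$, also $\delta_{i}T_{i}p=0$. The remaining $\delta_{j}$ commute
with $T_{i}$, so $T_{i}p$ is singular. Finally $\xi_{1}p=\omega_{1}p$ says that
$wp=t^{1-N}T_{N-1}\cdots T_{1}p$.
\end{proof}

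Thus it suffices to study irreducible modules of homogeneous singular
polynomials. For the rest of this section $\mathcal{M}$ is such a module, of
positive degree, with isotype $\tau$ and leading partition $\lambda$. Let
$Y_{\tau}$ be the RSYT in which $N,N-1,\ldots,1$ are entered row by row.

\begin{theorem}
\label{rows}The pair $(q,t)$ has type $(m,n)$ for some $m,n\geq1$, and there
are positive integers $L,d_{1},\ldots,d_{L},r$ such that
\[
\tau=(nd_{1}-1,\ldots,nd_{L}-1,r).
\]
If $i$ lies in row $s$ of $Y_{\tau}$ then $\lambda_{i}=m(d_{1}+\cdots+d_{s-1})$.
Furthermore $\ell_{\lambda}(v_{Y_{\tau}})\neq0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lead} there is an RSYT $Y$ with $\ell_{\lambda}(v_{Y})\neq0$. Put
$c_{i}=c(i,Y)$. Applying $\ell_{\lambda}$ to $\xi_{i}v_{Y}=\omega_{i}v_{Y}$ gives
$q^{\lambda_{i}}t^{N-i}=t^{c_{i}}$. Hence $\lambda_{N}=0$, and for $i<N$
\[
q^{a_{i}}t^{b_{i}}=1,\qquad\text{where }a_{i}:=\lambda_{i}-\lambda_{i+1}
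\geq0,\quad b_{i}:=1+c_{i+1}-c_{i}.
\]
In particular $a_{i}=0$ if and only if $b_{i}=0$. If $\tau$ had one row, all
$b_{i}$ would vanish and $\lambda$ would be zero. So there is a second row. For
its first entry $i$ we have $b_{i}=N-i+1>0$, and thus $a_{i}>0$. It follows that
$(q,t)$ has type $(m,n)$ with $m,n\geq1$, and then that $b_{i}\geq0$ for every
$i$.

If $i$ were in an earlier row than $i+1$, it would be in a later column, and
$b_{i}$ would be negative. Therefore $Y=Y_{\tau}$. When $i$ and $i+1$ share a
row, $a_{i}=b_{i}=0$. When $i+1$ ends row $s$ and $i$ begins row $s+1$, we have
$b_{i}=\tau_{s}+1$, so $(a_{i},\tau_{s}+1)=d_{s}(m,n)$ for some $d_{s}\geq1$.
\end{proof}

The isotype also provides a common zero of $\mathcal{M}$. Note that $\tau
_{1}+1\leq N$, since $\tau$ has at least two rows.

\begin{lemma}
\label{zero}Let $K=\tau_{1}+1$. Then $p(z,1,t,\ldots,t^{K-1})=0$ for all
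$p\in\mathcal{M}$ and $z\in\mathbb{K}^{N-K}$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be evaluation at this point. By (\ref{defT}), $\varepsilon
T_{i}=t\varepsilon$ for $i>N-K$, and so $\varepsilon\,\omega_{N-K+1}=t^{\tau
_{1}}\varepsilon$. Every content in $\tau$ is less than $\tau_{1}$, so
$\varepsilon(v_{Y})=0$ for all $Y$.
\end{proof}

\medskip

For $n\geq2$ and $1\leq d\leq N/n$ there is exactly one partition of $N$ of the
form
\[
\tau^{(d)}:=\bigl(nd-1,(n-1)^{L-1},r\bigr),\qquad L\geq1,\quad1\leq r\leq n-1.
\]
We recall the existence theorem. As in \cite{D21}, it serves only to identify
the modules which survive the classification.

\begin{theorem}
\label{exist}(\cite[Theorem 1.1]{CD}) Let $(q,t)$ have type $(m,n)$ with
$n\geq2$, and let $1\leq d\leq N/n$. For an RSYT $Y$ of shape $\tau^{(d)}$ put
$\alpha(Y)_{i}=0$ if $i$ is in row $1$, and $\alpha(Y)_{i}=m(d+s-2)$ if $i$ is
in row $s\geq2$. Then the nonsymmetric Macdonald polynomials $M_{\alpha(Y)}$
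have no poles at $(q,t)$, and their specializations form a basis of a module
$\mathcal{M}_{d}$ of singular polynomials of isotype $\tau^{(d)}$.
\end{theorem}

The classification is the converse.

\begin{theorem}
\label{main}(Dunkl \cite{D21}) Suppose there is a nonconstant singular
polynomial. Then $(q,t)$ has type $(m,n)$ with $m\geq1$ and $2\leq n\leq N$.
Each irreducible module of singular polynomials of positive degree has isotype
$\tau^{(d)}$ for some $d$, and no isotype occurs twice. Consequently the space
of all singular polynomials is
\[
\mathbb{K}\oplus\mathcal{M}_{1}\oplus\cdots\oplus\mathcal{M}_{\lfloor
N/n\rfloor}.
\]
\end{theorem}

\section{\label{restrict}Stable Ideals and Restrictions}

In this section the number of variables is arbitrary, and $T_{i}$ and $w$ refer
to the variables at hand.

\begin{definition}
An ideal $I\subset\mathbb{K}[x_{1},\ldots,x_{K}]$ is \textit{stable} if
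$wI\subset I$ and $T_{i}I\subset I$ for $1\leq i<K$.
\end{definition}

It is enough to check stability on generators of $I$, because $w$ is a ring
homomorphism and
\begin{equation}
(T_{i}-t)(fp)=(x_{i+1}-tx_{i})(\partial_{i}f)\,p+f(xs_{i})\,(T_{i}-t)p.
\label{leibniz}
\end{equation}

We use two kinds of \textit{moves} on $K$-tuples $y$, and assign a
\textit{cost} to each:

\begin{itemize}
\item the rotation $y\mapsto(qy_{K},y_{1},\ldots,y_{K-1})$, of cost $1$;

\item the interchange $y\mapsto ys_{i}$, of cost $y_{i+1}-ty_{i}$.
\end{itemize}

\noindent The cost of a sequence of moves is the product of their costs. For
example, split a tuple into two strings $(A,B)$. Rotations followed by
interchanges give
\begin{equation}
(A,B)\mapsto(qB,A)\mapsto(A,qB),\qquad\text{at cost }\prod_{a\in A,\,b\in
B}(a-tqb).\label{circuit}
\end{equation}
We call this a \textit{circuit} of $B$.

\begin{lemma}
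\label{moves}Let $I$ be stable. If a sequence of moves takes the tuple of
variables $x$ to $y$ at cost $\Gamma$, then $\Gamma\,p(y)\in I$ for all $p\in
I$. In particular, moves of nonzero cost take zeros of $I$ to zeros of $I$.
\end{lemma}

\begin{proof}
If $p\in I$ then $I$ contains $wp$, and it contains
\[
(x_{i+1}-tx_{i})\,p(xs_{i})=(x_{i+1}-tx_{i})\,p-(x_{i}-x_{i+1})(T_{i}-t)p.
\]
To append one move to a sequence, apply the statement for that sequence to one
of these two polynomials. The result follows by induction.
\end{proof}

\begin{proposition}
\label{restr}Let $\mathcal{M}\subset\mathcal{P}$ be preserved by $w$ and the
$T_{i}$, and let $1\leq K\leq N$. Rename the variables $(z_{1},\ldots
,z_{N-K},x_{1},\ldots,x_{K})$, and expand the elements of $\mathcal{M}$ in
monomials $z^{\nu}$. The coefficients generate a stable ideal $J\subset
\mathbb{K}[x_{1},\ldots,x_{K}]$.
\end{proposition}

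\begin{proof}
The operators $T_{i}$ in the variables $x$ commute with taking coefficients, so
only $w$ needs attention. The ideal of $\mathcal{P}$ generated by $\mathcal{M}$
is stable and is contained in $J[z]$. Rotate once and then move $qx_{K}$ past
the variables $z_{l}$. By Lemma \ref{moves}, for $p\in\mathcal{M}$,
\[
\prod_{l=1}^{N-K}(z_{l}-tqx_{K})\cdot p(z,qx_{K},x_{1},\ldots,x_{K-1})\in J[z].
\]
The factor $z_{l}-tqx_{K}$ is monic in $z_{l}$, so it is not a zero divisor
modulo $J[z]$ and can be cancelled. Hence $wf\in J$ for each coefficient $f$ of
$p$.
\end{proof}

\section{\label{conclud}Concluding Argument}

Let $(q,t)$ have type $(m,n)$ with $m,n\geq1$, and put $\rho:=(1,t,\ldots
,t^{n-1})$. The point $(1,t,\ldots,t^{nd-1})$ consists of $d$ multiples of
$\rho$. The next theorem says that they may be rescaled independently.

\begin{theorem}
\label{wheels}Let $J$ be a stable ideal in $K=nd$ variables which vanishes at
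$(1,t,\ldots,t^{K-1})$. Then $J$ vanishes at $(u_{1}\rho,\ldots,u_{d}\rho)$ for
all $u\in\mathbb{K}^{d}$.
\end{theorem}

\begin{proof}
Enter the variables row by row in an $n\times d$ array: $x_{j,k}:=x_{jd+k}$ for
$0\leq j<n$ and $1\leq k\leq d$. Let $X_{k}=(x_{0,k},\ldots,x_{n-1,k})$ be
column $k$. Let $x(u)$ be the point with $x_{j,k}=t^{j}u_{k}$, and put
\[
x^{\ast}:=x(1,\ldots,1)=(1,\ldots,1,\;t,\ldots,t,\;\ldots,\;t^{n-1}
,\ldots,t^{n-1}).
\]

\smallskip\noindent\textit{Step 1: $x^{\ast}$ is a zero of $J$.} Consider a zero
of $J$ whose coordinates are powers of $t$. It can be sorted by increasing
exponent at nonzero cost, since $t^{b}-t^{a+1}\neq0$ for $a>b$. Its last
coordinate $t^{b}$ can make $m-1$ circuits at nonzero cost, since $q^{s}$ is not
a power of $t$ for $0<s<m$. One more rotation then puts $q^{m}t^{b}=t^{b-n}$ in
the first position. So we may lower the largest exponent by $n$ and sort again.
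Start from $(1,t,\ldots,t^{K-1})$ and repeat this until all exponents are less
than $n$. The result is $x^{\ast}$.

Let $J^{\ast}$ be the set of polynomials $f$ such that $hf\in J$ for some
polynomial $h$ with $h(x^{\ast})\neq0$. Every element of $J^{\ast}$ vanishes at
$x^{\ast}$.

\smallskip\noindent\textit{Step 2: the cost of separating the columns.} Fix
$p\in J$ and integers $e_{1},\ldots,e_{d}$ with $e_{1}\geq0$ and $e_{k+1}\geq
e_{k}+m$. Put $e_{0}=0$ and
\[
F(x):=p(q^{e_{1}}X_{1},\ldots,q^{e_{d}}X_{d}).
\]
First rearrange $x$ into $(X_{1},\ldots,X_{d})$. This interchanges $x_{j,l}$ with
$x_{j^{\prime},k}$ once whenever $j<j^{\prime}$ and $k<l$. Then, for
$i=1,\ldots,d$ in turn, let the string formed by columns $i,\ldots,d$ make
$e_{i}-e_{i-1}$ circuits. We arrive at the argument of $p$ in $F$. By
(\ref{circuit}) the total cost is a power of $q$ times the product of the factors
\[
x_{j^{\prime},k}-tq^{s}x_{j,l}\qquad(k<l),
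\]
each taken once, where either $s=0$ and $j<j^{\prime}$, or $1\leq s\leq
e_{l}-e_{k}$ and $j,j^{\prime}$ are arbitrary.

Such a factor vanishes at $x^{\ast}$ exactly when $(s,j+1-j^{\prime}
)\in\mathbb{Z}(m,n)$. As $s\geq0$ and $j+1-j^{\prime}\leq n$, there are two
cases: $s=0$ and $j^{\prime}=j+1$; or $s=m$, $j=n-1$ and $j^{\prime}=0$. With the
convention $x_{n,k}:=t^{n}x_{0,k}$, the product of the vanishing factors is a
power of $q$ times
\[
\Gamma:=\prod_{j=0}^{n-1}\prod_{k<l}(x_{j+1,k}-tx_{j,l}).
\]
By Lemma \ref{moves}, $\Gamma F\in J^{\ast}$.

\smallskip\noindent\textit{Step 3: divided differences remove the cost.} If
$x_{i}$ and $x_{i+1}$ lie in the same row, then $\partial_{i}J^{\ast}\subset
J^{\ast}$. Indeed, let $hf\in J$ with $h(x^{\ast})\neq0$. Since $x^{\ast}
s_{i}=x^{\ast}$, we may replace $h$ by $h(x)h(xs_{i})$ and so assume that it is
symmetric in $x_{i},x_{i+1}$. Then
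\[
(x_{i+1}-tx_{i})\,h\,\partial_{i}f=(T_{i}-t)(hf)\in J,
\]
and $x_{i+1}-tx_{i}$ is nonzero at $x^{\ast}$. Applying (\ref{longest}) in each
row, we find that
\[
G:=\sum_{\sigma}\sigma\Bigl(\frac{\Gamma F}{V}\Bigr)\in J^{\ast},\qquad
\text{where }V:=\prod_{j=0}^{n-1}\prod_{k<l}(x_{j,k}-x_{j,l}).
\]
Here $\sigma=(\sigma_{0},\ldots,\sigma_{n-1})$ runs over $(\mathcal{S}_{d})^{n}$,
and $\sigma_{j}$ permutes row $j$. In particular $G(x^{\ast})=0$.

Evaluate $G$ at $x(u)$, where $u_{1},\ldots,u_{d}$ are distinct. With
$\sigma_{n}:=\sigma_{0}$, the value of $\sigma(\Gamma/V)$ is
\[
\prod_{j=0}^{n-1}\prod_{k<l}t\,\frac{u_{\sigma_{j+1}(k)}-u_{\sigma_{j}(l)}
}{u_{\sigma_{j}(k)}-u_{\sigma_{j}(l)}}.
\]
This is zero unless $\sigma_{j}^{-1}\sigma_{j+1}(k)\leq k$ for all $j$ and $k$,
that is, unless all the $\sigma_{j}$ are equal. In that case it is
$t^{n\binom{d}{2}}$. Therefore
\[
G(x(u))=t^{n\binom{d}{2}}\sum_{\pi\in\mathcal{S}_{d}}F\bigl(x(u_{\pi(1)}
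,\ldots,u_{\pi(d)})\bigr).
\]
Both sides are polynomials in $u$, so we may set $u=(1,\ldots,1)$. This gives
$d!\,F(x^{\ast})=0$, and hence $p(q^{e_{1}}\rho,\ldots,q^{e_{d}}\rho)=0$.

Finally, $q$ is not a root of unity. Letting $e_{d}$ vary, then $e_{d-1}$, and so
on, we see that the polynomial $p(u_{1}\rho,\ldots,u_{d}\rho)$ is identically
zero.
\end{proof}

\medskip

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathcal{M}$ be an irreducible module of homogeneous singular polynomials of
positive degree, and use the notation of Theorem \ref{rows}. Put $d=d_{1}$ and
$K=nd=\tau_{1}+1\leq N$. The ideal $J$ of Proposition \ref{restr} is stable, and
it vanishes at $(1,t,\ldots,t^{K-1})$ by Lemma \ref{zero}. Theorem \ref{wheels}
with $u=(1,0,\ldots,0)$ gives
\begin{equation}
f(1,t,\ldots,t^{n-1},0,\ldots,0)=0\qquad\text{for all }f\in J.\label{final}
\end{equation}

Suppose $\tau_{2}\geq n$. The partition $\lambda$ has $\tau_{2}$ parts equal to
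$md$ and $K-1$ parts equal to $0$. So it has a rearrangement of the form
$\alpha=(\nu,(md)^{n},0^{K-n})$. By Lemma \ref{lead} there is $p\in\mathcal{M}$
with $\ell_{\alpha}(p)\neq0$. Let $f\in J$ be the coefficient of $z^{\nu}$ in
$p$. The polynomial $f(x_{1},\ldots,x_{n},0,\ldots,0)$ is homogeneous of degree
$nmd$. None of its exponents exceeds $md$, since otherwise $p$ would contain a
monomial $x^{\beta}$ with $\beta^{+}$ lexicographically larger than $\lambda$.
Hence
\[
f(x_{1},\ldots,x_{n},0,\ldots,0)=\ell_{\alpha}(p)\,(x_{1}\cdots x_{n})^{md},
\]
which contradicts (\ref{final}). Thus $1\leq\tau_{2}\leq n-1$. It follows that
$2\leq n\leq N$, that $d_{s}=1$ for $s\geq2$, and that $r\leq n-1$. This means
$\tau=\tau^{(d)}$.

By Theorem \ref{rows} the isotype determines $\lambda$, and so it determines the
degree. If $\tau$ occurred twice, there would be two linearly independent
embeddings of $V_{\tau}$ in the singular polynomials of degree $|\lambda|$. Some
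nonzero combination of them, again an embedding, would send $v_{Y_{\tau}}$ to a
polynomial in which $x^{\lambda}$ does not occur. This contradicts Theorem
\ref{rows}. The last assertion now follows from semisimplicity and Theorem
\ref{exist}.
\end{proof}

\begin{example}
Let $N=5$ and $qt^{2}=1$, so that $(m,n)=(1,2)$. Theorem \ref{rows} allows
$\tau=(3,2)$ with $\lambda=(2,2,0,0,0)$. Here $d=2$ and $K=4$, and Step 1 runs
\[
(1,t,t^{2},t^{3})\mapsto(t,1,t,t^{2})\mapsto(1,t,t,t^{2})\mapsto(1,1,t,t).
\]
In Step 2 we have $\Gamma=(x_{3}-tx_{2})(t^{2}x_{1}-tx_{4})$. Step 3 reflects
the fact that $\partial_{1}\partial_{3}\Gamma=2t^{2}\neq0$. Every polynomial $p$
in a singular module of isotype $(3,2)$ would therefore vanish at $(0,1,t,0,0)$.
But $p(0,a,b,0,0)$ is a multiple of $a^{2}b^{2}$, and it is nonzero for some
$p$. So this isotype does not occur. The only ones that do, in positive degree,
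are $\tau^{(1)}=(1^{5})$ and $\tau^{(2)}=(3,1,1)$.
\end{example}

\end{document}
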